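\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Res}{\mathrm{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the M\"obius invariance\\ of residues of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integral of $|x-y|^z$ over all pairs of points of a compact submanifold $X$ of $\RR^n$ continues to a meromorphic function of $z$.
O'Hara proved that its residue at $z=-2\dim X$ is M\"obius invariant when $X$ is a closed submanifold or a compact body.

We give one self-contained proof for both cases, which includes the construction of the continuation.
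It consists of a change of variables and integration by parts, and it applies to compact submanifolds with boundary of any dimension and codimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact $m$-dimensional submanifold of $\RR^n$, possibly with boundary, with volume element $dv$. The integral
\begin{equation}\label{B}
B_X(z)=\iint_{X\times X}|x-y|^z\,dv(x)\,dv(y)
\end{equation}
converges for $\re z>-m$ and has a meromorphic continuation to $\CC$, known as the \emph{meromorphic energy function} or \emph{Brylinski beta function} of $X$.
We write $\Res_X(z_0)$ for its residue at $z_0$.
The two classical cases are \emph{closed submanifolds} ($\partial X=\emptyset$) and \emph{compact bodies} ($m=n$).

The subject goes back to O'Hara's energy of a knot \cite{O1}, whose M\"obius invariance was discovered by Freedman, He and Wang \cite{FHW}.
Brylinski \cite{B} introduced $B_K$ for a knot $K$ and identified the energy with $B_K(-2)$.
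The continuation was constructed for closed submanifolds by Fuller and Vemuri \cite{FV}, and for compact bodies by O'Hara and Solanes \cite{OS}.
For its relation to magnitude and to pseudodifferential operators, see \cite{GG}.

If $X$ is closed and $m$ is odd, or if $X$ is a body and $m$ is even, then $B_X$ is regular at $z=-2m$ and its value there is M\"obius invariant \cite{OS,OSe}.
In the opposite parities a pole can occur, and O'Hara showed that the residue $\Res_X(-2m)$ is then M\"obius invariant (\cite{O2}, Theorems 3.2 and 4.2).

His proof goes through the weighted distribution of distances
\[
\Psi_z(t)=\iint_{\{(x,y)\in X\times X\,:\,|x-y|\le t\}}\bigl((|x|\,|y|)^{-z-2m}-1\bigr)\,dv(x)\,dv(y).
\]
The coarea formula expresses the change of $B_X$ under the unit inversion in terms of $\Psi_z'$, and the result is split into three terms which are estimated as $z\to-2m$.
For this one must know that $\Psi_z$ is smooth up to $t=0$, and that its derivatives tend to $0$ uniformly near $t=0$ as $z\to-2m$.
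For closed submanifolds this is Proposition 3.1 of \cite{OS}, which uses transversality of small spheres, a smoothness theorem for blow-ups, and inversion of the distance function along rays.
For bodies the small spheres meet the boundary, and a separate argument is required; in \cite{O2} this step is quoted from the erratum \cite{OSe}.

\medskip
In this paper we prove both of O'Hara's theorems at once, without using the distribution of distances (Theorem \ref{main}).
We first write the residue at $z_0$ as a Taylor coefficient which involves the integrand of \eqref{B} only at the exponent $z_0$, and which can be computed in \emph{arbitrary} charts (Proposition \ref{formula}).
A M\"obius transformation carries charts to charts and preserves $|x-y|^{-2m}dv(x)dv(y)$.
The formulae for the residues of $X$ and of its image at $-2m$ are therefore identical, and there is no difference to estimate.
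The boundary needs no separate argument, because we describe two points of a half-space by their difference and their coordinatewise minimum, and these two vectors vary independently (Lemma \ref{min}).

The closest earlier computation is that of Fuller and Vemuri (\cite{FV}, proof of Theorem 3.3; see also \cite{O2}, Subsection 2.3), from whom we take the idea of reading a residue as a radial Taylor coefficient.
They treat closed submanifolds and use a graph over each tangent space, a choice which inversions do not preserve.
The principle that the logarithmic singularity of a conformally covariant kernel gives a conformal invariant is known for pseudodifferential operators on manifolds without boundary; see Ponge \cite{P} and the work of Paycha and Rosenberg discussed there.
The substitution in Lemma \ref{min} is an elementary one, familiar from the computation of distances between random points of a box.
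Our contribution is to use it in charts, so as to obtain a single residue formula which holds up to the boundary and from which the invariance can be read off.

\medskip
As in \cite{O2}, manifolds are smooth.
We assume $m\ge1$, since $B_X$ is entire for a finite set $X$.
None of the results quoted above is used in the proof of the theorem.

\section{Preliminaries}

\subsection{Regularization of divergent integrals}

Call a function $\Xi\colon[0,\infty)\times\CC\to\CC$ \emph{admissible} if it vanishes for $r$ larger than some constant, and if all the derivatives $\partial_r^k\Xi(r,z)$ $(k\ge0)$ exist, are continuous in $(r,z)$, and are entire in $z$.
The following lemma is standard (cf.\ \cite{GS}, Ch.~I, \S3, and \cite{FV}).

\begin{lemma}\label{mellin}
If $\Xi$ is admissible, then
\[
F(z)=\int_0^\infty r^{z+m-1}\,\Xi(r,z)\,dr\qquad(\re z>-m)
\]
extends meromorphically to $\CC$.
Its only possible poles are simple ones at $z=-m-k$ $(k=0,1,2,\dots)$, with residues $\frac1{k!}\,\partial_r^k\Xi(0,-m-k)$.
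\end{lemma}

\begin{proof}
Integration by parts $k+1$ times gives
\[
F(z)=\frac{(-1)^{k+1}}{(z+m)(z+m+1)\cdots(z+m+k)}\int_0^\infty r^{z+m+k}\,\partial_r^{k+1}\Xi(r,z)\,dr .
\]
The last integral is holomorphic on $\re z>-m-k-1$.
At $z=-m-k$ it equals $-\partial_r^k\Xi(0,-m-k)$, and the product of the first $k$ factors of the denominator equals $(-1)^kk!$.
\end{proof}

\subsection{Regularization using arbitrary charts}

Let $Q$ be either $\RR^m$ or the half-space $\RR^{m-1}\times[0,\infty)$.
For $h\in\RR^m$ put $h^+=\max(h,0)$ and $h^-=\max(-h,0)$, so that $h=h^+-h^-$.
Here and below, maxima and minima of vectors are taken coordinatewise.
Let $dw$ be the standard measure on $S^{m-1}$ (the counting measure if $m=1$).

\begin{lemma}\label{min}
For any non-negative measurable, or integrable, function $K$ on $Q\times Q$,
\[
\iint_{Q\times Q}K(a,b)\,da\,db=\int_0^\infty r^{m-1}\int_Q\int_{S^{m-1}}K(p+rw^+,\,p+rw^-)\,dw\,dp\,dr .
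\]
\end{lemma}

\begin{proof}
The map $(p,h)\mapsto(a,b)=(p+h^+,p+h^-)$ is a bijection from $Q\times\RR^m$ onto $Q\times Q$, with inverse $p=\min(a,b)$, $h=a-b$.
It is the composition of $(p,h)\mapsto(p+h^-,h)$ and $(b,h)\mapsto(b+h,b)$, both of which preserve Lebesgue measure by Fubini's theorem.
Now put $h=rw$.
\end{proof}

By a \emph{chart} of $X$ we mean a diffeomorphism $\phi$ from such a $Q$ onto an open subset of $X$.
Charts cover $X$, since $u\mapsto u/\sqrt{1+|u|^2}$ identifies $Q$ with a ball or a half-ball.
In a chart the volume element is $A_\phi(u)\,du$, where $A_\phi=\sqrt{\det(\langle\partial_j\phi,\partial_l\phi\rangle)}$ is smooth.

Choose finitely many charts $\phi_i\colon Q_i\to V_i$ which cover $X$.
Choose smooth functions $\chi_i\ge0$ on $X\times X$, compactly supported in $V_i\times V_i$, such that $\sum_i\chi_i=1$ near the diagonal.
For $a\ne b$ in $Q_i$ and for $r>0$ put
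\begin{align}
K_i(a,b;z)&=\chi_i\bigl(\phi_i(a),\phi_i(b)\bigr)\,|\phi_i(a)-\phi_i(b)|^z\,A_{\phi_i}(a)\,A_{\phi_i}(b),\label{K}\\
\Xi(r,z)&=\sum_i\int_{Q_i}\int_{S^{m-1}}r^{-z}K_i(p+rw^+,\,p+rw^-;z)\,dw\,dp.\label{Xi}
\end{align}

\begin{proposition}\label{formula}
The integral \eqref{B} converges for $\re z>-m$ and extends meromorphically to $\CC$.
For every choice of $(\phi_i,\chi_i)$ as above,
\begin{equation}\label{R}
\Res_X(-m-k)=\frac1{k!}\,\lim_{r\to+0}\partial_r^k\,\Xi(r,-m-k)\qquad(k=0,1,2,\dots).
\end{equation}
\end{proposition}

\begin{proof}
We first show that $\Xi$ extends to an admissible function.
Put $a=p+rw^+$ and $b=p+rw^-$.
As $a-b=rw$ and $Q_i$ is convex,
\[
\frac{\phi_i(a)-\phi_i(b)}{r}=\int_0^1(d\phi_i)_{\,p+r(w^-+tw)}(w)\,dt .
\]
The right hand side and all its $r$-derivatives are continuous in $(p,w,r)\in Q_i\times S^{m-1}\times[0,\infty)$.
It never vanishes: for $r>0$ because $\phi_i$ is injective, and for $r=0$ because $\phi_i$ is an immersion.
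If $D>0$ denotes its norm, the integrand of \eqref{Xi} is
\[
e^{z\log D}\,\chi_i\bigl(\phi_i(a),\phi_i(b)\bigr)\,A_{\phi_i}(a)\,A_{\phi_i}(b).
\]
This function and all its $r$-derivatives are continuous in $(p,w,r,z)$ up to $r=0$, and entire in $z$.
(No derivative in $w$ is taken, so the continuity of $w^\pm$ is enough.)
They vanish for $(p,r)$ outside a fixed compact set, because $p=\min(a,b)$, $r=|a-b|$, and $\chi_i$ has compact support in $V_i\times V_i$.
Differentiation under the integral sign now shows that $\Xi$ is admissible.

Apply Lemma \ref{min} to $|K_i|$, which gives convergence for $\re z>-m$, and then to $K_i$. We obtain
\[
B_X(z)=\int_0^\infty r^{z+m-1}\,\Xi(r,z)\,dr+\iint_{X\times X}\Bigl(1-\sum_i\chi_i\Bigr)|x-y|^z\,dv(x)\,dv(y).
\]
The last term is entire, since its integrand vanishes near the diagonal.
Lemma \ref{mellin} gives the conclusion.
\end{proof}

By uniqueness of analytic continuation, this $B_X$ is the function studied in \cite{O2} when $X$ is a closed submanifold or a compact body.

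\section{Residues of closed submanifolds and compact bodies}

\subsection{M\"obius invariance}

Theorems 3.2 and 4.2 of \cite{O2} are the cases ``$\partial X=\emptyset$, $m$ even'' and ``$m=n$ odd'' of the following statement.

\begin{theorem}\label{main}
Let $X$ be a compact $m$-dimensional submanifold of $\RR^n$, with or without boundary, and let $T$ be a M\"obius transformation of $\RR^n\cup\{\infty\}$ with $\infty\notin T(X)$. Then
\[
\Res_{T(X)}(-2m)=\Res_X(-2m).
\]
\end{theorem}

\begin{proof}
Either $T$ is a similarity, or it is the map $x\mapsto(x-c)/|x-c|^2$ followed by a similarity, where $c=T^{-1}(\infty)\notin X$. Hence
\[
|T(x)-T(y)|^2=\rho(x)\,\rho(y)\,|x-y|^2\qquad(x,y\in X),
\]
where $\rho(x)$ is a positive constant in the first case, and a positive constant times $|x-c|^{-2}$ in the second.
Letting $y\to x$, we see that $dT_x$ multiplies lengths by $\rho(x)$.
Thus $A_{T\circ\phi}=(\rho\circ\phi)^mA_\phi$ for every chart $\phi$ of $X$.

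Choose $(\phi_i,\chi_i)$ for $X$, and use for $T(X)$ the charts $T\circ\phi_i$ and the functions $\chi_i\circ(T^{-1}\times T^{-1})$.
The functions \eqref{K} for $T(X)$ are then
\[
\bigl(\rho(\phi_i(a))\,\rho(\phi_i(b))\bigr)^{m+z/2}\,K_i(a,b;z),
\]
which equal $K_i(a,b;z)$ when $z=-2m$.
So $X$ and $T(X)$ have the same function $\Xi(\,\cdot\,,-2m)$, and \eqref{R} with $k=m$ shows that they have the same residue.
\end{proof}

\subsection{Corners and weights}

We record two further cases covered by the same proof.

\begin{remark}
Lemma \ref{min} and Proposition \ref{formula} hold, with unchanged proofs, for $Q=\RR^{m-l}\times[0,\infty)^l$.
Indeed, this set is closed, convex, and stable under coordinatewise minima and under addition of vectors with non-negative entries.
Hence Theorem \ref{main} also holds for compact submanifolds with corners.
\end{remark}

\begin{remark}
Insert a smooth weight $\lambda(x,y)$ in \eqref{B}, and write $\Res_{X,\lambda}$ for the resulting residues.
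Multiplying each $K_i$ by $\lambda(\phi_i(a),\phi_i(b))$, we obtain
\[
\Res_{T(X),\,\lambda\circ(T^{-1}\times T^{-1})}(-2m)=\Res_{X,\lambda}(-2m).
\]
\end{remark}

\begin{thebibliography}{FHW}

\bibitem[B]{B} J.-L.~Brylinski, \emph{The beta function of a knot}, Internat. J. Math. \textbf{10} (1999), 415--423.

\bibitem[FHW]{FHW} M.~H.~Freedman, Z.-X.~He and Z.~Wang, \emph{M\"obius energy of knots and unknots}, Ann. of Math. \textbf{139} (1994), 1--50.

\bibitem[FV]{FV} E.~J.~Fuller and M.~K.~Vemuri, \emph{The Brylinski beta function of a surface}, arXiv:1012.4096.

\bibitem[GS]{GS} I.~M.~Gel'fand and G.~E.~Shilov, \emph{Generalized Functions, Vol.~1}, Academic Press, 1964.

\bibitem[GG]{GG} H.~Gimperlein and M.~Goffeng, \emph{Riesz energies and the magnitude of manifolds}, arXiv:2409.19969.

\bibitem[O1]{O1} J.~O'Hara, \emph{Energy of a knot}, Topology \textbf{30} (1991), 241--247.

\bibitem[O2]{O2} J.~O'Hara, \emph{Residues of manifolds}, arXiv:2012.01713.

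\bibitem[OS]{OS} J.~O'Hara and G.~Solanes, \emph{Regularized Riesz energies of submanifolds}, Math. Nachr. \textbf{291} (2018), 1356--1373.

\bibitem[OSe]{OSe} J.~O'Hara and G.~Solanes, Erratum to \emph{Regularized Riesz energies of submanifolds}, incorporated in arXiv:1512.07935.

\bibitem[P]{P} R.~Ponge, \emph{Logarithmic singularities of Schwartz kernels and local invariants of conformal and CR structures}, arXiv:0710.5783.

\end{thebibliography}

\end{document}
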